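\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Collisional damping in a cold Bose-condensed gas beyond the one-loop
approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The damping of long-wavelength excitations in a Bose-condensed gas is found at
low temperatures, with the three-quasiparticle collisions of the thermal cloud
kept to all orders. From the kinetic equation we derive a single expression for
the damping rate, whose relative error vanishes with the temperature uniformly
in momentum. It is the one-loop rate times a factor which tends to $1$, to
$1/6$ and to $0$ in three successive momentum ranges. The leading departure of
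this factor from $1/6$ towards $1$ is obtained explicitly.
\end{abstract}
\maketitle

The lifetimes of condensate excitations have been measured as functions of
temperature \cite{Jin} and of momentum \cite{Katz}, and box traps now allow
sound to be studied in a homogeneous gas whose thermal component is itself
collisional \cite{Hilker}. A theory of the damping which covers all momenta
must therefore allow for the relaxation of the thermal cloud during the
oscillation.

Most calculations for the dilute gas stop at one loop. Beliaev \cite{Beliaev}
treated zero temperature, and Hohenberg and Martin \cite{HM} and Popov
\cite{Popov} found a thermal rate proportional to $pT^4$ at low momentum $p$
and low temperature $T$. Plimak, Collett and Walls \cite{PCW} evaluated the
one-loop rate at all momenta and temperatures (see also
\cite{PS,Giorgini,FS}). Its low-temperature asymptotics were recently proved,
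with error bounds, by Derezi\'nski and Pettinari \cite{DP}. In these
calculations the thermal quasiparticles propagate freely.

Their collisions have been studied for liquid helium, on the basis of the
kinetic equation \cite{AK,Khalatnikov}. Maris \cite{Maris} solved this equation
numerically. Gurevich and Laikhtman \cite{GL} and Benin \cite{Benin} found that
nearly collinear collisions first establish a temperature for each direction of
propagation, which then relaxes under an angular operator of fourth order. This
description applies at low frequencies, and does not contain the one-loop
regime. To our knowledge, the two have been connected only numerically or with
model collision operators.

In this paper, we determine the low-temperature damping rate uniformly in
momentum, from the one-loop regime down to the hydrodynamic one. The result is
Eq.~(\ref{main}), which corrects the one-loop rate by two parameter-free
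functions, $F$ and $H$. The function $H$ and its limiting value $1/6$ are
properties of the angular equation of Refs.~\cite{GL,Benin}, and we claim no
priority for them. What we add is the function $F$ which joins that theory to
the one-loop one, its expansion (\ref{Fsmall}), and a proof of the uniform
formula for the full collision integral. The kinetic equation is our starting
point; we do not derive it rigorously from the many-body problem.

We consider a homogeneous gas with condensate density $n_0$, scattering length
$a$ and particle mass $m$. As in \cite{PCW}, $\Omega_0=4\pi an_0/m$ and
$\theta=T/\Omega_0$. We set $\hbar=k_{\rm B}=m=\Omega_0=1$, so that the sound
velocity is unity and $1/n_0=4\pi a$. A quasiparticle of momentum $k$ has energy
$\omega=k\sqrt{1+k^2/4}$ and population $N=1/({\rm e}^{\omega/\theta}-1)$. We
write
\begin{equation}
E=\sqrt{1+\omega^2}=1+\frac{k^2}{2},\qquad
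v=\frac{d\omega}{dk}=\frac{kE}{\omega},\qquad
y=n_0\frac{\partial\omega}{\partial n_0}=\frac{k^2}{2\omega},
\end{equation}
so that $\omega=2y/(1-y^2)$. The process $3\leftrightarrow1+2$ has the amplitude
$2\kappa/\sqrt{n_0}$, where the usual formfactor \cite{Giorgini} reads, in these
variables,
\begin{equation}
\kappa=\frac{3y_1y_2y_3+y_1+y_2-y_3}{4\sqrt{y_1y_2y_3}}
\equiv\frac32\,\beta\sqrt{y_1y_2y_3}.
\end{equation}
For $\omega_3=\omega_1+\omega_2$ one has $\beta=1+O(\omega_3^2)$ and
$\frac12\le\beta\le1$. The lower bound follows from the concavity of
$y(\omega)$. The upper one states that $y_3\ge(y_1+y_2)/(1+3y_1y_2)$, and on
applying $2y/(1-y^2)$ to both sides it reduces to
$y_1y_2(1+3y_1y_2)\le(y_1+y_2)^2$, which holds since $y_1y_2<1$.

Let the probe excitation have momentum $p\ll\theta$, frequency $\Omega$,
relative density amplitude $d$ and superfluid velocity $v_s$. It shifts the
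energy of a quasiparticle moving at an angle $\vartheta$ to ${\bf p}$ by
$\delta\omega=yd+kv_s\cos\vartheta$. We write the deviation of the population
from $N(\omega+\delta\omega)$ as $N(1+N)\varphi/\theta$. The linearised kinetic
equation and the equations of the superfluid are then \cite{AK,Khalatnikov}
\begin{equation}
(\Omega-pv\cos\vartheta+iL)\varphi=\Omega\,\delta\omega,\qquad
\frac{\Omega}{p}d=v_s+\frac{\langle k\cos\vartheta,\varphi-\delta\omega\rangle}{n_0},
\qquad
\frac{\Omega}{p}v_s=d+\frac{\langle y,\varphi-\delta\omega\rangle}{n_0},
\label{kinetic}
\end{equation}
apart from a real multiple of $d$ in the last equation, which only shifts the
sound velocity. Here
\begin{align}
\langle\varphi,\varphi'\rangle&=\frac1\theta\int\frac{d^3k}{(2\pi)^3}\,
N(1+N)\,\varphi^*\varphi',\\
\langle\varphi,L\varphi\rangle&=\frac{4\pi}{n_0\theta}
\int\frac{d^3k_1d^3k_2}{(2\pi)^6}\,\kappa^2\,
\delta(\omega_1+\omega_2-\omega_3)\,N_1N_2(1+N_3)\,
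|\varphi_1+\varphi_2-\varphi_3|^2,
\end{align}
with ${\bf k}_3={\bf k}_1+{\bf k}_2$. The unperturbed wave has $\Omega=p$ and
$v_s=d$. Adding the last two equations in (\ref{kinetic}), we find, to first
order in $1/n_0$ at fixed $L/p$,
\begin{equation}
\gamma_p\equiv-2\im\Omega=-\frac{p}{n_0}\,
\im\Big\langle h,\frac{1}{1-v\cos\vartheta+iL/p}\,h\Big\rangle,
\qquad h=y+k\cos\vartheta .
\label{rate}
\end{equation}
Replacing $L$ by $+0$ gives exactly the low-momentum thermal rate of
Ref.~\cite{PCW}, whose low-temperature limit is
\begin{equation}
\gamma_p^{\rm L}=\frac{3\pi^3}{20}\,\frac{p\,\theta^4}{n_0}.
\end{equation}
Our task is to evaluate (\ref{rate}) with $L$ retained.

The natural variables are $w=\omega/\theta$, the typical collision angle $\tau$,
and the ratio $x$ of the typical detuning $p\tau^2/2$ to the collision rate
$9\theta^5/32\pi n_0$,
\begin{equation}
\tau=\frac{\sqrt3}{2}\,\theta,\qquad x=\frac{p}{3a\theta^3}.
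\end{equation}
In ordinary units, $x=\Omega/(3\Omega_0\theta^3\sqrt{4\pi a^3n_0})$. We shall
need the weights
\begin{gather}
\sigma=\frac{k^2}{E\theta^2}=\frac{2w^2}{E(E+1)},\qquad
\rho=\frac{\omega}{k}\,\sigma N(1+N),\qquad
W(w_1,w_2)=\beta^2\sigma_1\sigma_2\sigma_3N_1N_2(1+N_3),\\
\Lambda(w)=\int_0^wW(w',w-w')\,dw'+2\int_0^\infty W(w,w')\,dw',\qquad
\|f\|^2=\int\Lambda|f|^2dw ,
\label{Lambda}
\end{gather}
where $w_3=w_1+w_2$. A circle will mark the limit $\theta\to0$. Thus
$\rho^\circ=w^2N(1+N)$ and $W^\circ=\Pi^2N_1N_2(1+N_3)$, with $\Pi=w_1w_2w_3$.
By the law of cosines and $k=\omega-\omega^3/8+O(\omega^5)$, the angles which
${\bf k}_1$ and ${\bf k}_2$ make with ${\bf k}_3$ are
\begin{equation}
\alpha_1=\tau w_2+O(\tau^3w_3^3),\qquad \alpha_2=\tau w_1+O(\tau^3w_3^3).
\label{angles}
\end{equation}

We expand functions of ${\bf k}$ as
$u=\sum_l(2l+1)u_l(w)P_l(\cos\vartheta)$. The operator $L$ is diagonal in $l$.
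Recall that $P_l(\cos\alpha)=\overline{{\rm e}^{i\mu\alpha}}$, where the bar is
an average over integers $|\mu|\le l$ with non-negative weights. The Taylor
series of $P_l$ shows that $\overline{\mu^2}=l(l+1)/2$, and that the variance of
$\mu^2$ is $\lambda_l/8$, with $\lambda_l=(l-1)l(l+1)(l+2)$. By the addition
theorem, the $l$th block of $L$ is described by the form
\begin{equation}
Q_l[f]=\iint W\,\overline{|\Delta_\mu f|^2}\,dw_1dw_2,\qquad
\Delta_\mu f=f(w_1){\rm e}^{i\mu\alpha_1}+f(w_2){\rm e}^{-i\mu\alpha_2}-f(w_3).
\label{Ql}
\end{equation}
For each quadratic form $B[u]$ we denote by $B(u,u')$ the symmetric bilinear
form with $B[u]=B(u^*,u)$. Define
\begin{align}
\cE[u]&=\sum_l(l+1)\int\rho v\,|u_{l+1}-u_l|^2dw,&
\cV[u]&=\sum_l(2l+1)\int\rho\,(v-1)|u_l|^2dw,\nonumber\\
\cQ[u]&=\frac{\tau^2}{2}\sum_l(2l+1)\,Q_l[u_l],&
\cN[u]&=\frac{\tau^2}{2}\sum_l(2l+1)\,\|u_l\|^2 .
\label{forms}
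\end{align}
By the recurrence relation for $P_l$, $\cE$ is the form of
$v(1-\cos\vartheta)$. Using
$d^3k_1d^3k_2=8\pi^2k_1k_2k_3\,dk_1dk_2dk_3$ after averaging over
orientations, we can rewrite (\ref{rate}) without approximation as follows. Let
$\phi$ satisfy, for all $u$,
\begin{equation}
\cA(u,\phi)=S(u),\qquad \cA=\cE-\cV+\frac{i}{x}\cQ,\qquad
S(u)=\frac1\theta\int\rho\,(yu_0+ku_1)\,dw .
\label{problem}
\end{equation}
Then, with $M=\int\rho^\circ w^2dw=4\pi^4/15$,
\begin{equation}
\frac{\gamma_p}{\gamma_p^{\rm L}}=-\frac{8}{9\pi M}\im S(\phi)
=\frac{8}{9\pi M}\,\frac{\cQ[\phi]}{x}.
\label{ratio}
\end{equation}

Two limiting problems arise as $\theta\to0$. In the first, $b=\tau l$ becomes
continuous, and $\tau\mu$ becomes $b\cos\chi$ with $\chi$ uniformly
distributed. The form (\ref{Ql}) turns into
\begin{equation}
Q^\circ_b[f]=\iint W^\circ\Big\{\sum_{i=1}^3|f_i|^2+2\re\big[f_1^*f_2J_0(bw_3)
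-f_1^*f_3J_0(bw_2)-f_2^*f_3J_0(bw_1)\big]\Big\}dw_1dw_2 ,
\end{equation}
where $f_i=f(w_i)$. The forms $\cE^\circ$, $\cV^\circ$, $\cQ^\circ$ and
$\cN^\circ$ are the integrals over $b\,db$ of
$\int\rho^\circ|\partial_bu|^2dw$, $\int\rho^\circ w^2|u|^2dw$, $Q^\circ_b[u]$
and $\int\Lambda^\circ|u|^2dw$. Let $L_b$ be the operator of $Q_b^\circ$ in
$L^2(\rho^\circ dw)$, and put
\begin{equation}
-\frac1b\,\partial_b(b\,\partial_b\Phi)-w^2\Phi+\frac ixL_b\Phi=0,\qquad
F(x)=\frac{2}{\pi Mx}\int_0^\infty Q_b^\circ[\Phi]\,b\,db .
\label{Fdef}
\end{equation}
The solution is to decay at large $b$ and to behave as $-w\ln b$ at small $b$.
Precisely, $\Phi-w\int_b^\infty\eta(b')db'/b'$ must have finite
$\cE^\circ+\cN^\circ$, where $\eta$ is a smooth cutoff equal to $1$ near $0$
and to $0$ for $b\ge1$. Equation (\ref{Fdef}) resembles the impact-parameter
equation for the Landau--Pomeranchuk--Migdal effect \cite{AGMZ}.

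The second problem is the angular equation of Refs.~\cite{GL,Benin}. Let
\begin{equation}
I_n=\iint W^\circ\Pi^2(w_1^2+w_1w_2+w_2^2)^n\,dw_1dw_2,\qquad
D=\frac{I_0}{32M},\qquad z=\frac{2x}{D\tau^6},\qquad
s_l=\frac{(2l+1)\lambda_l}{z}.
\end{equation}
The equation is a ladder for scalar amplitudes $\psi_l$, decaying at large $l$,
\begin{equation}
j_l\equiv(l+1)(\psi_l-\psi_{l+1}),\qquad j_0=\tfrac12,\qquad j_1=\tfrac32,\qquad
j_{l-1}-j_l=is_l\psi_l\quad(l\ge2).
\label{ladder}
\end{equation}
With $Z_l=\psi_l/j_{l-1}$, summation by parts gives its dissipation as a
continued fraction,
\begin{equation}
H(z)\equiv\frac{8}{9\pi}\sum_ls_l|\psi_l|^2=-\frac2\pi\im Z_2,\qquad
\frac1{Z_l}=is_l+\frac{1}{(l+1)^{-1}+Z_{l+1}} .
\label{Hdef}
\end{equation}

We shall prove that, as $\theta\to0$, the rate (\ref{rate}) obeys
\begin{equation}
\boxed{\;\gamma_p=6F(x)H(z)\,\gamma_p^{\rm L}\,[1+o(1)]\;}
\label{main}
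\end{equation}
\emph{uniformly in} $0<x<\infty$. The functions $F$ and $H$ are positive and
continuous, and
\begin{equation}
F(\infty)=1,\qquad F(+0)=H(\infty)=\frac16,\qquad
H(z)\simeq\frac{z}{60\pi}\quad(z\to0).
\label{limits}
\end{equation}

We begin with the weights. From now on $\theta$ is small, and $C$ denotes
constants independent of $\theta$, $x$ and $l$. The function $\sigma$ increases,
$\sigma/w^2$ decreases, and $\sigma$ lies within constant factors of
$\min(w^2,\theta^{-2})$. Also $W\le W^\circ$ and $\rho\le\rho v\le\rho^\circ$,
with relative differences $O(\omega_3^2)$ and $O(\omega^2)$. Restricting the
two integrals in (\ref{Lambda}) to $w/4<w'<3w/4$ and $1<w'<2$ gives
\begin{equation}
\Lambda\ge C^{-1}w(1+\sigma^2)\,\sigma N(1+N).
\label{Llower}
\end{equation}
Since $\rho(v-1)\le\sigma N(1+N)\min(\omega^2,\omega)\le C\theta^2\Lambda$, we
have $\cV\le C\cN$. Clearly $\cQ\le3\cN$. By the Schwarz inequality, the
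integral of $|f|$ against $w^3N(1+N)$ times a fixed polynomial is bounded both
by $C\|f\|$ and by $C(\int\rho v|f|^2dw)^{1/2}$. This applies in particular to
\begin{equation}
c(f)=\frac1M\int\rho^\circ wf\,dw,\qquad c(w)=1 .
\end{equation}

Next we separate the loss and gain terms. In terms of $\Lambda^{1/2}f\in
L^2(dw)$, the form $Q_l$ is that of an operator $1-G_l$. Because
$[N_1N_2(1+N_3)]^2=\prod_iN_i(1+N_i)$, the squared kernel of $G_l$ connecting
two members $i,j$ of a collision is at most a constant times
\begin{equation}
\frac{W^2}{\Lambda_i\Lambda_j}\le
\frac{C\,w_r^4N_r(1+N_r)}{(1+w_i)(1+w_j)},
\end{equation}
where $r$ is the third member. This bound is integrable and independent of
$\theta$ and $l$. Let $\theta\to0$ with $\tau l\to b\in[0,\infty]$. The Legendre
polynomials in the kernel tend to $J_0(bw_r)$, or to zero if $b=\infty$. Hence
$G_l$ converges in Hilbert--Schmidt norm, and its limit for $b=\infty$ is zero.

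For $0<b<\infty$ the form $Q^\circ_b$ has no null vector, since the three
exponentials in (\ref{Ql}) are linearly independent on an interval. For $b=0$ a
null vector is additive, $f_1+f_2=f_3$, and so is proportional to $w$. A
non-negative operator which differs from the identity by a compact one, and has
no null vector, is bounded away from zero. By the norm convergence, therefore,
\begin{equation}
\|f\|^2\le C\big(Q_l[f]+|c(f)|^2\big)\quad\text{for all }l .
\label{gap1}
\end{equation}
The last term can be dropped if $\tau l$ exceeds any fixed positive number, on
which $C$ then depends.

To deal with small $b=\tau l$, we introduce
\begin{equation}
f_l=w-\frac{l(l+1)}2\,g,\qquad
g=\frac{\omega-k}{\theta}=\frac{\tau^2w^3}{6}+O(\tau^4w^5).
\end{equation}
Conservation of energy and momentum gives $Q_0[f_0]=Q_1[f_1]=0$ exactly. For
$l\ge2$, we use (\ref{angles}) and $w_3^3-w_1^3-w_2^3=3\Pi$ to find
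\begin{equation}
\Delta_\mu f_l=-\frac{\tau^2}{2}\big(\mu^2-\overline{\mu^2}\big)\Pi+O(b^3).
\end{equation}
The remainder is bounded by $b^3$ times a polynomial in $w_3$, for all $b$. The
leading term has zero average, while
$|\Delta_\mu f-\Delta_0f|$ is bounded by $b(|f(w_1)|+|f(w_2)|)$ times a
polynomial. Consequently,
\begin{equation}
Q_l[f_l]=MD\tau^4\lambda_l+O(b^5+b^6),\qquad |Q_l(f_l,f)|\le Cb^3\|f\|.
\label{near}
\end{equation}
For small $b$, write $f=Af_l+\tilde f$ with $c(\tilde f)=0$. By (\ref{gap1}) and
(\ref{near}), $Q_l[f]\ge C^{-1}(b^4|A|^2+\|\tilde f\|^2)-Cb^3|A|\|\tilde f\|$,
and the last term can be absorbed. Together with the bound for larger $b$, this
gives
\begin{equation}
\min(b^4,1)\,\|f\|^2\le C\,Q_l[f],\qquad l\ge2 .
\label{gap2}
\end{equation}
Since $c(f_l)=1+O(b^2)$, relations (\ref{gap1}), (\ref{near}) and (\ref{gap2})
imply $\|f-c(f)f_l\|^2\le C(1+b^6)Q_l[f]$. Using (\ref{near}) once more, we
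obtain
\begin{equation}
\big|Q_l(f_l,f)-MD\tau^4\lambda_l\,c(f)\big|\le C(b^3+b^6)\,Q_l[f]^{1/2}.
\label{reduce}
\end{equation}

We can now control the problem (\ref{problem}). Put $c_l=c(u_l)$. For
$l\le n<l'\le2n$, the Schwarz inequality gives
$|c_l-c_{l'}|^2\le C\cE[u]\,\{1+\ln[2n/(l+1)]\}$. Averaging over $l'$ and summing
over $l$, we find
\begin{equation}
\sum_{l\le n}(2l+1)|c_l|^2\le Cn^2\cE[u]+C\sum_{n<l\le2n}(2l+1)|c_l|^2 .
\label{poincare}
\end{equation}
We take $n=\lceil\delta/\tau\rceil$, and use (\ref{gap1}) for $l\le n$ and
(\ref{gap2}) for $l>n$. The result is
\begin{equation}
\cN\le C\big(\delta^2\cE+\delta^{-4}\cQ\big),\qquad\tau\le\delta\le1 .
\label{interp}
\end{equation}
A small fixed $\delta$ gives $\cV\le\frac12\cE+C\cQ$. Since
$\re\cA[u]=\cE[u]-\cV[u]$ and $\im\cA[u]=\cQ[u]/x$, it follows that
\begin{equation}
\cE[u]+\cN[u]\le C(1+x)\,|\cA[u]| .
\label{coercive}
\end{equation}
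By the Lax--Milgram lemma, (\ref{problem}) has exactly one solution with finite
$\cE+\cN$. The same estimates hold for the limiting forms, so that (\ref{Fdef})
also has exactly one solution, and $F>0$.

For a trial function $t$, we define the residual $r(u)=S(u)-\cA(u,t)$ and the
error $e=\phi-t$. By the symmetry of $\cA$,
\begin{equation}
\cA(u,e)=r(u),\qquad S(\phi)=S(t)+r(t)+r(e).
\label{trial}
\end{equation}
We shall use a different $t$ according as $x$ tends to infinity, to a positive
limit, or to zero, while $\theta\to0$.

Consider first $x\to\infty$. We take for $t$ the solution without gain terms,
\begin{equation}
t=\frac{h/\theta}{1-v\cos\vartheta+i\tau^2\Lambda/(2x\rho)},
\end{equation}
for which $-\im S(t)=\cN[t]/x$. At fixed $w$, the integrand of $\cN[t]/x$
contains a Lorentzian in $\cos\vartheta$ of width $O(\tau^2/x)$. Its centre lies
inside the range of integration, at a distance $\simeq\tau^2w^2/2$ from the
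end. Since $|h|/\theta\le3w/2$, dominated convergence gives
$\cN[t]/x\to9\pi M/8$. The residual is $r(u)=(i/x)(\cN-\cQ)(u,t)$, so that
\begin{equation}
|r(u)|\le\epsilon\Big(\frac{\cN[u]}{x}\Big)^{1/2},\qquad
\epsilon^2=\frac{\tau^2}{2x}\sum_l(2l+1)\|G_l\|_{\rm op}^2\|t_l\|^2 .
\end{equation}
By (\ref{coercive}), $\cN[e]/x\le C\epsilon^2$, and hence
$S(\phi)-S(t)=O(\epsilon)$.

It remains to show that $\epsilon\to0$. The terms with $\tau l>B$ are
arbitrarily small for large $B$, because $G_l\to0$. For the other terms, split
$t$ into its parts inside and outside the ring
$|1-v\cos\vartheta|\le\tau^2x^{-1/2}$. The outer part contributes $o(1)$ to
$\cN[t]/x$, again by dominated convergence. The ring covers at most a fraction
$\tau^2x^{-1/2}$ of the sphere, and there are at most $(1+B/\tau)^2$ harmonics
with $\tau l\le B$. These harmonics therefore carry at most a fraction
$(B+\tau)^2x^{-1/2}$ of the squared norm of the inner part. Thus
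$\epsilon\to0$, and $\gamma_p/\gamma_p^{\rm L}\to1$.

Now let $x$ tend to a positive limit. We define a real $t$, vanishing for large
$l$, by
\begin{equation}
t_0-t_1=\frac{y}{\theta v},\qquad
(l+1)(t_l-t_{l+1})=\eta(\tau l)\,\frac{y+k}{\theta v}\quad(l\ge1).
\label{logtrial}
\end{equation}
The source then cancels from the residual,
\begin{equation}
r(u)=-\sum_{l\ge2}\big[\eta(\tau l)-\eta(\tau l-\tau)\big]
\int\rho\,\frac{y+k}{\theta}\,u_l\,dw+\cV(u,t)-\frac ix\,\cQ(u,t).
\label{logres}
\end{equation}
We regard $\Lambda^{1/2}u_l$ as a step function on $\tau l\le b<\tau(l+1)$, so
that $\cN[u]$ is its squared norm in $L^2(b\,db\,dw)$. The function $t$ is
supported in $b\le2$ and bounded by $Cw(1+|\ln b|)$. It therefore converges
strongly to $t^\circ=\frac32w\int_b^\infty\eta\,db'/b'$. The operators $G_l$ and
the multiplier $\rho(v-1)/\tau^2\Lambda$ are bounded and converge pointwise, so
$r$ converges strongly to the corresponding functional $r^\circ$.

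By (\ref{coercive}), $\cE[e]+\cN[e]$ is bounded. Any weak limit $e^\circ$ has
finite $\cE^\circ+\cN^\circ$. It satisfies
$\cA^\circ(u,e^\circ)=r^\circ(u)$ for smooth $u$ of compact support in $b,w>0$,
as one sees by summing by parts in $\cE$. Such $u$ are dense, because a point
has zero capacity in the plane. By uniqueness, $t^\circ+e^\circ=\frac32\Phi$.
Now $S(t)$ is real, and $\im r^\circ(e^{\circ*})=\cQ^\circ[e^\circ]/x$. With
(\ref{trial}) and (\ref{logres}), this gives
\begin{equation}
\im S(\phi)\to\im r^\circ(t^\circ+e^\circ)=-\cQ^\circ[t^\circ+e^\circ]/x .
\end{equation}
Hence $\gamma_p/\gamma_p^{\rm L}\to F(x)$.

Before turning to $x\to0$, we need some properties of the ladder
(\ref{ladder}). Its form is $\sum(l+1)|c_{l+1}-c_l|^2+i\sum s_l|c_l|^2$. The real
and imaginary parts are non-negative, so there is a unique solution for which
both are finite, and $H$ is positive and continuous. Since $\re Z_3\ge0$, we have
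$1/Z_2=120i/z+O(1)$, which gives the last relation in (\ref{limits}). Put
$l_*=\max(2,\lceil z^{1/6}\rceil)$. For $z\to\infty$ the preceding argument
applies, with (\ref{poincare}), with $b=l/l_*$, and with the trial current
$\frac32\eta(l/l_*)$. The limiting equation and its solution are
\begin{equation}
-\frac1b(b\psi')'+2ib^4\psi=0,\qquad
\psi=\tfrac12K_0\big(\sqrt{2i}\,b^3/3\big)\simeq-\tfrac32\ln b .
\end{equation}
The dissipation tends to $-\frac32\im\psi(+0)=3\pi/16$, so that
$H(\infty)=1/6$. In particular, $H$ lies within constant factors of $\min(z,1)$.

The same argument shows that, for all $z\ge1$, $\psi$ differs from its
logarithmic trial function by a sequence on which the form is bounded. To
control the tail, let $\cT_l=\sum_{n\ge l}[\,|j_n|^2/(n+1)+s_n|\psi_n|^2]$. Then
$\cT_{l_*}\le CH$ for all $z$; for $z\le1$ this follows from $|Z_2|\le Cz$.
Summation by parts gives $\cT_{l+1}\le\sqrt2|\psi_lj_l|$, while
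$\cT_l-\cT_{l+1}\ge2\sqrt{\lambda_l/z}\,|\psi_lj_l|$. Therefore
$\cT_l\ge(1+l^2/l_*^3)\cT_{l+1}$ for $l\ge2$, and the tail falls faster than any
power of $l/l_*$. For every fixed $n\ge0$, we conclude that
\begin{equation}
\sum_l(2l+1)\Big(1+\frac l{l_*}\Big)^n|\psi_l|^2\le Cl_*^2,\qquad
\sum_l(l+1)^3|j_l|^2\le Cl_*^4,\qquad
\sum_ls_l\Big(\frac l{l_*}\Big)^n|\psi_l|^2\le CH .
\label{moments}
\end{equation}

Consider now $x\to0$, with $z$ arbitrary. We set $\delta=\tau l_*$, which is of
order $\max(\tau,x^{1/6})$, and take $t_l=\psi_lf_l$. By (\ref{near}) and
(\ref{moments}),
\begin{equation}
\frac{\cQ[t]}{x}=\frac{9\pi M}{8}\,H(z)\,[1+O(\delta)].
\label{Qt}
\end{equation}
From $r(u)$ we subtract $M$ times the ladder equation tested with
$c_l=c(u_l)$, that is, the vanishing quantity
$M[\frac12c_0+c_1-\sum j_l(c_l-c_{l+1})-i\sum s_lc_l\psi_l]$. Four terms remain.
The sources differ by at most $C\tau^2(\|u_0\|+\|u_1\|)\le C\tau\cN[u]^{1/2}$.
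The term $\cV(u,t)$ is at most $C\delta\cN[u]^{1/2}$, since
$\cN[t]\le C\delta^2$. The gradient terms differ through $\rho v-\rho^\circ$ and
through $g$, each of which carries a factor $\tau^2$; the first two sums in
(\ref{moments}) supply a further factor $l_*^2$. The collision terms are compared
by means of (\ref{reduce}) and the last sum in (\ref{moments}). Altogether,
\begin{equation}
|r(u)|\le C\delta\,\cN[u]^{1/2}
+C\delta^2\min\Big(\cE[u],\frac{\cN[u]}{\tau^2}\Big)^{1/2}
+C\delta\Big(H\,\frac{\cQ[u]}{x}\Big)^{1/2}.
\label{residual}
\end{equation}
For $z\ge1$, (\ref{coercive}) and (\ref{residual}) give
$\cQ[e]/x\le C\delta^2\le C\delta^2H$.

For $z<1$, where $\delta=2\tau$, we must first remove the conserved quantities.
They are $f_0$ placed at $l=0$ and $f_1$ placed at $l=1$. On these two vectors
$\cQ$ vanishes, and $\cA$ is a real matrix tending to the invertible matrix
$M\left(\begin{smallmatrix}1&-1\\-1&3\end{smallmatrix}\right)$. We can thus
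subtract from $e$ a combination of them such that the remainder $e'$ is
$\cA$-orthogonal to both. Then $\cQ[e']=\cQ[e]$ and $\cA[e']=r(e'^*)$. The
orthogonality bounds the components of $e'_0$ and $e'_1$ along $f_0$ and $f_1$
by their other components and by $\|e'_2\|$. Hence (\ref{gap1}) and (\ref{gap2})
give $\cN[e']\le C\tau^{-4}\cQ[e']\le C\tau^2z\,\cQ[e']/x$. Inserting this in
(\ref{residual}), we again find $\cQ[e]/x\le C\delta^2H$. In both cases,
(\ref{ratio}), (\ref{Qt}) and the triangle inequality yield
\begin{equation}
\gamma_p/\gamma_p^{\rm L}=H(z)\,\big[1+O(\theta+x^{1/6})\big].
\end{equation}

The three cases together prove (\ref{main}). Given a sequence $x_n$, we can
choose $\theta_n\to0$ so fast that $z_n\to\infty$ and
$\gamma_p/\gamma_p^{\rm L}-F(x_n)\to0$. The three cases then show that $F$ is
continuous, that $F(\infty)=1$, and that $F(+0)=H(\infty)$. Furthermore, every
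sequence $(\theta_n,x_n)$ with $\theta_n\to0$ has a subsequence falling under
one of the cases. Along it, the ratio of the two sides of (\ref{main}) tends to
unity, which is the uniformity asserted.

We next find how $F$ departs from $1/6$. In the limiting problem (\ref{Fdef}) we
take
\begin{equation}
t=\Psi(b)f_b,\qquad f_b=w-\frac{b^2w^3}{12},\qquad
\Psi=\tfrac13K_0(\zeta b^3),\qquad \zeta=\tfrac13\sqrt{iD/x},
\end{equation}
so that $b^{-1}(b\Psi')'=(iD/x)b^4\Psi$ and $\Psi\simeq-\ln b$. With
$\xi=b\cos\chi$ and $X=\xi^2-b^2/2$, expanding (\ref{Ql}) gives
\begin{equation}
\frac{\Delta_\mu f_b}{\Pi}=-\frac X2+\frac{i\xi X}{6}(w_1-w_2)
+\frac{\xi^4(w_1^2-w_1w_2+w_2^2)+b^2\xi^2w_1w_2}{24}+\dots
\end{equation}
The averages needed are $\overline{X^2}=\overline{X\xi^2}=b^4/8$,
$\overline{X^2\xi^2}=b^6/16$ and $\overline{X\xi^4}=b^6/8$. They give
\begin{equation}
Q_b^\circ[f_b]=\frac{I_0}{32}\,b^4-\frac{I_1}{288}\,b^6+O(b^8).
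\label{sixth}
\end{equation}
Since $Q_b^\circ(f_b,f)$ is even in $b$, the factor $b^3$ in (\ref{near}) and
(\ref{reduce}) improves to $b^4$. Take $\delta=x^{1/6}$ in (\ref{interp}), so that
$\cN^\circ\le C\delta^2(\cE^\circ+\cQ^\circ/x)$. The estimate (\ref{residual})
then becomes $|r(u)|\le C\delta^2(\cE^\circ[u]+\cQ^\circ[u]/x)^{1/2}$, whence
$r(e)=O(x^{2/3})$.

By Green's formula, the counterpart of (\ref{trial}) is
$F=-(2/\pi M)\im[M\Psi(+0)+r(t)+r(e)]$, where $\im\Psi(+0)=-\pi/12$. Here $r(t)$
is minus the integral of $t$ times the left-hand side of the equation in
(\ref{Fdef}), evaluated on $t$. Let $M'=\int\rho^\circ w^4dw=20\pi^2M/7$. The
terms with derivatives of $f_b$ contribute, at leading order,
$-\frac13M'\int(b\Psi\Psi'+\Psi^2)\,b\,db=0$. What remains is
\begin{equation}
r(t)=\int_0^\infty\Psi^2\Big[M'-\frac{ib^6}{x}
\Big(\frac{DM'}{6}-\frac{I_1}{288}\Big)\Big]b\,db+O(x^{2/3}).
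\end{equation}
We rotate the contour and use
$\int_0^\infty q^{s-1}K_0^2(q)\,dq=2^{s-3}\Gamma^4(s/2)/\Gamma(s)$ at $s=2/3$ and
$s=8/3$. This gives
\begin{equation}
F(x)=\frac16+\frac{\Gamma^4(1/3)}{2^{7/3}\,27\pi\,\Gamma(2/3)}
\Big(\frac{8\pi^2}{3}+\frac{2I_1}{45I_0}\Big)\Big(\frac{9x}{D}\Big)^{1/3}
+O(x^{2/3}).
\label{Fsmall}
\end{equation}
This coefficient depends on the sixth-order term in (\ref{sixth}), so it cannot
be obtained from the fourth-order angular equation.

The constants follow from
$N_1N_2(1+N_3)=\sum_{n,n'\ge1}\min(n,n')\,{\rm e}^{-nw_1-n'w_2}$, which turns
each $I_n$ into a rapidly converging series. For example,
\begin{equation}
I_0=69120\sum_{n,n'\ge1}\frac{\min(n,n')}{(nn')^9}
\big(14n^4+35n^3n'+45n^2n'^2+35nn'^3+14n'^4\big),
\end{equation}
where the first term gives about $98\%$ of the sum. The leading terms yield
$I_0\approx1.012\times10^7$, $I_1/I_0\approx161$ and $D\approx1.22\times10^4$.
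Thus $F\approx\frac16+0.27\,x^{1/3}$ for small $x$.

In summary, (\ref{main}) describes three regimes and the two crossovers between
them,
\begin{equation}
\gamma_p\simeq
\begin{cases}
\dfrac{3\pi^4}{5}\,ap\,\theta^4,& x\gg1,\\[2ex]
\dfrac{\pi^4}{10}\,ap\,\theta^4,& x\ll1\ll z,\\[2ex]
\dfrac{32\pi^3}{2025D}\,\dfrac{p^2}{\theta^5},& z\ll1 .
\end{cases}
\end{equation}
The one-loop law therefore fails already at $p\sim a\theta^3$. This is
parametrically larger than the collision rate $\sim a\theta^5$ of the thermal
quasiparticles, because what competes with that rate is the detuning
$p\theta^2$ and not the frequency $p$. There is no conflict with Ref.~\cite{DP},
where the coupling tends to zero at fixed $p$, so that $x\to\infty$.

We close with the range of validity. The statements above are proved for the
rate (\ref{rate}), whose physical justification is the usual power counting.
The kinetic equation requires $p\ll\theta$, and a thermal width small compared
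with the dispersive part of the energy, $a\theta^5\ll\theta^3$. It omits
four-quasiparticle collisions, which are of higher order in $a$. We also set
$\Omega=p$ in the resolvent, neglecting a relative shift of order $a\theta^4$,
up to a logarithm, against $\theta^2$. All these steps are justified in the
dilute limit at fixed $\theta$ and $x$. In the range
$a\theta^3\ll p\ll\theta$ the factor $6FH$ is close to unity, so (\ref{main})
joins the one-loop results of Refs.~\cite{PCW,DP}, which take over at higher
momenta. We have no closed form for $F$ at intermediate $x$, where (\ref{Fdef})
would have to be solved numerically. Finally, the approach to $1/6$ is slow.
Having $x=10^{-2}$ together with $z=10^3$ requires $\theta\approx0.04$, and
wavelengths far greater than the size of present atomic samples.

\end{document}
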